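\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\let\leq=\leqslant
\let\nleq=\nleqslant
\let\geq=\geqslant
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\sub}{\subseteq}

\subjclass[2020]{06D20, 06E15, 54F05, 03E50}
\keywords{prime spectrum, Esakia space, Heyting algebra, tree, forest, continuum hypothesis}

\begin{document}

\title{Countable and tame forests as spectra of Heyting algebras}
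\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A poset is \emph{Esakia representable} if, up to isomorphism, it is the poset of prime filters of a Heyting algebra. Fornasiere and Moraschini described the Esakia representable forests without infinite descending chains and left the general case open. We describe all countable Esakia representable forests by adding two order theoretic conditions to those of Lewis. The description holds for the larger class of \emph{tame} forests, which also contains every well-ordered forest. Neither of the two countability requirements that define tameness can be relaxed to $\aleph_1$. Moreover, the problem for arbitrary forests depends on set theory: an explicit tree of cardinality $\aleph_1$ is Esakia representable if and only if the continuum hypothesis holds.
\end{abstract}

\maketitle

\section{Introduction}

The prime filters of a bounded distributive lattice, ordered by inclusion, form its \emph{prime spectrum}, and a poset isomorphic to such a spectrum is called \emph{representable}. Gr\"atzer \cite{Gr71} asked which posets are representable. By Hochster's theorem \cite{Ho69}, this is the same as Kaplansky's question about the posets of prime ideals of commutative rings \cite{Ka74}. In 1985 Esakia asked the analogous question for Heyting algebras \cite[Appendix A.5]{Es19}, whose spectra are now called \emph{Esakia representable}.

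A \emph{tree} is a poset with a least element in which every principal downset is a chain, and a \emph{forest} is a disjoint union of trees. Lewis \cite{Le73} proved that a forest is representable exactly when it has enough gaps and its nonempty chains have suprema. These conditions do not suffice for Heyting algebras. Bezhanishvili and Morandi \cite[Example 5.6]{BM09} observed that they are met by the chain $x_0>x_1>\dots>\bot$ with one extra maximal point placed directly above $\bot$, and that this tree is not Esakia representable.

The closest work to ours is that of Fornasiere and Moraschini \cite{FM24}. Extending a result of \cite{BBMS21}, they settled Esakia's problem for the order duals of forests. They also proved that Lewis's conditions do suffice for \emph{well-ordered} forests, that is, forests without infinite descending chains \cite[Thm.\ 4.3]{FM24}, and they left the case of arbitrary forests open. The well-ordered case goes back to Fornasiere's thesis \cite{Fo21}, which also gives two forbidden configurations for countable Esakia representable forests.

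In this paper we allow infinite descending chains. The points strictly above an element $x$ of a tree split into connected components, the \emph{cones} at $x$, and we call a cone without a least element a \emph{limit cone}. A forest is \emph{tame} if, whenever a limit cone $B$ is not the only cone at $x$, the other cones at $x$ have a countable union and $B$ has a countable coinitial subset. Countable forests and well-ordered forests are tame. Our main result (Theorem \ref{thm:main}) says that a tame forest is Esakia representable if and only if it satisfies Lewis's conditions and two further ones, which read roughly as follows:
\begin{enumerate}[\normalfont (I)]
\item every limit cone can be entered along a path that never avoids a limit cone;
\item the finite trees occurring beside a limit cone reappear inside it, arbitrarily close to its infimum.
\end{enumerate}
This solves Esakia's problem for countable forests. It also yields a new proof of the theorem on well-ordered forests, together with an extension of it that involves no countability assumption (Corollary \ref{cor:nosides}).

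Most of the work is needed for countable trees, whose finite quotients we build by a recursion on finite unions of maximal chains. A gluing argument then covers all tame trees. The gluing borrows from \cite{FM24} the idea of selecting a preferred path above each point, and it uses clopen sets similar to those of \cite{FM24} and of the coarse wedge topology \cite{Ny97}. Lemma \ref{lem:open}, which shows that finite subtrees persist in a neighbourhood, is in the spirit of Ball and Pultr's work on forbidden forests \cite{BP04}.

We do not characterize all Esakia representable forests. In Section \ref{sec:beyond} we show instead that Theorem \ref{thm:main} fails as soon as either countability requirement is relaxed to $\aleph_1$. We also show that no characterization of the general case can be invariant under ccc forcing, by exhibiting a tree of cardinality $\aleph_1$ whose Esakia representability is equivalent to the continuum hypothesis (Theorem \ref{thm:CH}).

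\section{Representable posets}

We write $\up A$ and $\dn A$ for the upset and the downset generated by a subset $A$ of a poset, and $x\prec y$ when $y$ is an immediate successor of $x$. Intervals are denoted as usual, and finite sets count as countable. A poset has \emph{enough gaps} if for all $x<y$ there are $p,v$ with $x\leq p\prec v\leq y$.

\begin{Definition}
An \emph{Esakia space} is a poset with a compact topology such that $\dn U$ is open for every open $U$, and such that the \emph{Priestley separation axiom} holds: if $x\nleq y$, some clopen upset contains $x$ and omits $y$.
\end{Definition}

\begin{Theorem}\label{thm:known}
The following hold.
\begin{enumerate}[\normalfont (i)]
\item A poset is Esakia representable iff some topology makes it an Esakia space \cite{Es74,Es19}.
\item A disjoint union of Esakia representable posets is Esakia representable \textup{(}\cite[Appendix]{Es19}; see \cite[Prop.\ 2.6]{FM24}\textup{)}.
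\item A forest is representable iff it has enough gaps and its nonempty chains have suprema \textup{(}the order dual of \cite[Thm.\ 3.1]{Le73}\textup{)}.
\end{enumerate}
\end{Theorem}

We use the following standard facts about Esakia spaces \cite{Es19}. They are Hausdorff and have a base of clopen sets. If $A$ is closed, then $\up A$ and $\dn A$ are closed, and $A$ contains the suprema of its nonempty chains. In particular, the downset of a clopen set is clopen. Closed upsets are again Esakia spaces. We also recall that every nonempty countable open subset of a compact Hausdorff space contains an isolated point, by Baire's theorem.

A map $e$ between posets is a \emph{p-morphism} if $e(\up x)=\up e(x)$ for all $x$. Its \emph{fibres} are the nonempty preimages of points. If $e$ and $f$ are surjective p-morphisms and $e=\pi\circ f$, then $\pi$ is a surjective p-morphism too, and we say that $e$ \emph{factors through} $f$.

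Let $X$ be a representable tree with root $\bot$. Every nonempty subset of $X$ has an infimum, namely the supremum of its lower bounds, and every element lies below a maximal one. For $x\in X$, the condition $y\wedge z>x$ defines an equivalence relation on $\up x\sm\{x\}$.

\begin{Definition}
The classes of this relation are the \emph{cones at} $x$. A cone is \emph{principal} if it has a least element, and a \emph{limit cone} otherwise. The \emph{side} of a limit cone $B$ at $x$ is the union of the other cones at $x$.
\end{Definition}

Cones are upsets closed under binary meets, and the principal cones at $x$ are the sets $\up m$ with $x\prec m$.

\begin{Definition}
An element $z$ is a \emph{turn for} $y$ if $z<y$ and some limit cone at $z$ omits $y$. We write $x\sq y$ if $x\leq y$ and $[x,y)$ contains no turn for $y$.
\end{Definition}

If $z<y'\leq y$, then $z$ is a turn for $y$ iff it is a turn for $y'$. The next lemma follows at once from this and the definitions, and we use it without mention.

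\begin{Lemma}
The following hold in a representable tree.
\begin{enumerate}[\normalfont (i)]
\item If $x\leq y\leq z$, then $x\sq z$ iff $x\sq y$ and $y\sq z$.
\item The set $\{y: x\sq y\}$ is closed under suprema of nonempty chains.
\item If $z\prec v$, then $z\sq v$ iff $z$ has no limit cone.
\item If $x\sq y$ and $x\sq y'$ with $y,y'$ incomparable, then $y\wedge y'$ has no limit cone.
\end{enumerate}
\end{Lemma}

In a representable forest, all these notions are computed in the tree containing the points concerned.

\section{Esakia representable tame forests}

\begin{Definition}
A representable forest is \emph{tame} if, for every limit cone $B$ with nonempty side, the side is countable and $B=\bigcup_{n\in\omega}\up b_n$ for some $b_n\in B$.
\end{Definition}

\begin{Definition}
A \emph{pattern} is a nonempty finite subset $F$ of a representable tree that is closed under binary meets and in which only maximal elements of $F$ may have limit cones. A \emph{copy} of $F$ is a pattern isomorphic to $F$ as a poset.
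\end{Definition}

In view of Theorem \ref{thm:known}(iii), it is enough to state the main result for representable forests.

\begin{Theorem}\label{thm:main}
A tame representable forest is Esakia representable iff the following hold for every element $x$ and every limit cone $B$ at $x$:
\begin{enumerate}[\normalfont (I)]
\item there is $b\in B$ such that $x\sq b$;
\item for every $b\in B$, every pattern contained in the side of $B$ has a copy all of whose elements $y$ satisfy $x\sq y$ and are incomparable with $b$.
\end{enumerate}
\end{Theorem}

Notice that the copy in (II) lies in $B$. A complete densely ordered chain with more than one point is uncountable, so a countable forest with suprema of nonempty chains has enough gaps. Hence we obtain the following.

\begin{Corollary}
A countable forest is Esakia representable iff its nonempty chains have suprema and it satisfies \textup{(I)} and \textup{(II)}.
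\end{Corollary}

If all sides are empty, there are no turns and both conditions hold trivially. This gives the next result. It contains \cite[Thm.\ 4.3]{FM24}, because well-ordered forests have no limit cones.

\begin{Corollary}\label{cor:nosides}
A representable forest in which all cones at points with at least two cones are principal is Esakia representable.
\end{Corollary}

\begin{Example}\label{ex:comb}
The \emph{comb} with teeth $T_0,T_1,\dots$ consists of a chain $x_0>x_1>\dots>\bot$ and, for each $n$, a finite tree $T_n$ attached as a new cone at $x_n$. Attach a further finite tree $T$ as a new cone at $\bot$. By Theorem \ref{thm:main}, the result is Esakia representable iff $T$ has a meet preserving embedding into infinitely many $T_n$.
\end{Example}

The trees of a forest are principal upsets. By Theorem \ref{thm:known}(i,ii) it therefore suffices to prove Theorem \ref{thm:main} for trees. We first record what (I) means for the order.

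\begin{Lemma}\label{lem:I}
In a representable tree satisfying \textup{(I)}, each element has at most one limit cone, the turns for each element are well-ordered, and for each $x$ there is a maximal element $t$ with $x\sq t$.
\end{Lemma}

\begin{proof}
An element with two limit cones is a turn for everything strictly above it, contrary to (I). Suppose that $z_0>z_1>\cdots$ are turns for $y$, and let $x=\inf_n z_n$. Then $\bigcup_n\up z_n$ is a limit cone at $x$, and $z_{n+1}$ is a turn for every element of $\up z_n$, again contrary to (I). Lastly, by Zorn's lemma the set $\{y:x\sq y\}$ has a maximal element $t$. It has no limit cone by (I), and hence no immediate successor either. So $t$ is maximal in the tree.
\end{proof}

The rest of this section proves that (I) and (II) are necessary. Let $X$ be an Esakia space whose underlying poset is a tree.

\begin{Lemma}\label{lem:dense}
If $B$ is a limit cone at $x$, then every neighbourhood of $x$ contains $[x,b]$ for some $b\in B$, and $B$ is dense in $\up x$.
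\end{Lemma}

\begin{proof}
The closed sets $[x,b]$ with $b\in B$ form a downward directed family with intersection $\{x\}$, so the first assertion follows from compactness. If an open set $U$ meets $\up x$, then $\dn U$ is a neighbourhood of $x$ and so meets $B$. As $B$ is an upset, $U$ meets $B$.
\end{proof}

\begin{Proposition}\label{prop:necI}
If $X$ is tame, then it satisfies \textup{(I)}.
\end{Proposition}

\begin{proof}
Suppose that (I) fails for a limit cone $B$ at $x$. We first arrange that $\up x$ is countable. This is so if $x$ has a second limit cone, since each of the two lies in the side of the other. Otherwise, fix $b\in B$. For every $b'\in(x,b]$ there is a turn for $b$ in $(x,b')$, so there are turns $z_0>z_1>\cdots$ for $b$. As in the proof of Lemma \ref{lem:I}, condition (I) fails for the limit cone $B'=\bigcup_n\up z_n$ at $x'=\inf_n z_n$. Each $\up z_n$ lies in the side of a limit cone at $z_{n+1}$. Thus $B'$ is countable, and so is $\up x'$. We replace $x$ and $B$ by $x'$ and $B'$.

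Now let $y$ be an isolated point of $\up x$. By Lemma \ref{lem:dense}, $y$ belongs to every limit cone at every point of $[x,y]$. Hence $y\in B$ and $x\sq y$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:reach}
Suppose that $X$ satisfies \textup{(I)}. If $U$ is clopen and $x\in\dn U$, then there is a maximal element $y$ of $U$ such that $x\sq y$ and $y$ has no limit cone.
\end{Lemma}

\begin{proof}
As $\dn U$ is closed, Zorn's lemma gives a maximal element $y$ of $\{y\in\dn U:x\sq y\}$. If $y$ had a limit cone, (I) and Lemma \ref{lem:dense} would give $b>y$ in the open set $\dn U$ with $y\sq b$. So $y$ has no limit cone. By maximality, no immediate successor of $y$ lies in $\dn U$. Hence $y$ is a maximal element of $U$.
\end{proof}

\begin{Lemma}\label{lem:open}
Suppose that $X$ satisfies \textup{(I)}. Let $F$ be a pattern with least element $r$ such that $\up r$ is countable. Then $r$ has a neighbourhood $W$ such that, for every $w\in W$, the set $\{y:w\sq y\}$ contains a copy of $F$.
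\end{Lemma}

\begin{proof}
We argue by induction on $|F|$. If $|F|=1$, take $W=X$. Otherwise $r$ has no limit cone. Let $r_1,\dots,r_n$ be the immediate successors of $r$ in $F$. They lie in distinct cones at $r$. Let $W_i$ be the neighbourhood of $r_i$ given by the inductive hypothesis for $F_i=F\cap\up r_i$.

The point $r$ is isolated in the Esakia space $\up r$. Indeed, this space has an isolated point $y\ne r$, so $[r,y]$ is open in it, and $\{r\}=[r,y]\sm\up v$ where $r\prec v\leq y$. Choose a clopen set $E$ with $E\cap\up r=\{r\}$.

By Priestley separation, $\dn r_i$ is the intersection of the closed sets $\dn U$, where $U$ ranges over the clopen neighbourhoods of $r_i$. For $i\neq j$, the set $\dn r_i\cap\dn r_j$ misses the compact set $\up r\sm E$. Hence there are clopen sets $U_i$ with $r_i\in U_i\sub W_i\sm E$ such that
\[
\dn U_i\cap\dn U_j\cap\up r=\{r\}\quad\text{for }i\ne j.
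\]
Shrinking $E$, we may assume that $E\sub\dn U_i$ for all $i$. The clopen set $G=\bigcup_{i\neq j}(\dn U_i\cap\dn U_j)\sm E$ misses $\up r$, so $W=E\sm\dn G$ is a neighbourhood of $r$.

Let $w\in W$. By Lemma \ref{lem:reach} there is a maximal element $w'$ of $E$ that has no limit cone and satisfies $w\sq w'$. As $w'\in\dn U_i\sm U_i$, some immediate successor $v_i$ of $w'$ lies in $\dn U_i$. Since $v_i\notin E\cup G$, the elements $v_i$ are distinct. Lemma \ref{lem:reach} gives $u_i\in U_i$ with $v_i\sq u_i$, and $\{y:u_i\sq y\}$ contains a copy $F_i'$ of $F_i$. Then $\{w'\}\cup F_1'\cup\dots\cup F_n'$ is the required copy of $F$.
\end{proof}

\begin{Proposition}\label{prop:necII}
If $X$ is tame, then it satisfies \textup{(II)}.
\end{Proposition}

\begin{proof}
Let $B$ be a limit cone at $x$, let $b\in B$, and let $F$ be a pattern in the side of $B$ with least element $r$. Then $\up r$ is countable, and $r$ lies outside the closed downset $\up b\cup\dn b$. By Proposition \ref{prop:necI} we may apply Lemma \ref{lem:open}, and we may take $W$ clopen and disjoint from $\up b\cup\dn b$. Lemma \ref{lem:reach} gives $w\in W$ with $x\sq w$. Any copy of $F$ in $\{y:w\sq y\}$ is as required.
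\end{proof}

\section{The main lemma}

We turn to sufficiency, beginning with countable trees.

\begin{MainLemma}\label{lem:main}
Let $X$ be a countable representable tree satisfying \textup{(I)} and \textup{(II)}. There are finite posets $Q_k$ and surjective p-morphisms $e_k\colon X\to Q_k$, for $k\in\omega$, such that:
\begin{enumerate}[\normalfont (i)]
\item each $e_k$ factors through $e_{k+1}$;
\item each $Q_k$ is a p-morphic image of a pattern of $X$;
\item if $u\nleq w$, then $e_k(u)\nleq e_k(w)$ for some $k$;
\item every decreasing sequence of fibres $e_0^{-1}(g_0)\supseteq e_1^{-1}(g_1)\supseteq\cdots$ has a nonempty intersection.
\end{enumerate}
\end{MainLemma}

Fix such a tree $X$ for the rest of this section. We will define the maps $e_k$ on larger and larger finite unions of maximal chains.

\subsection*{Colourings}

\begin{Definition}
A \emph{scaffold over} $a\in X$ is a set $Y=\up a\cap\dn M$, where $M$ is a nonempty finite set of maximal elements of $X$ above $a$. When $a=\bot$ we just say \emph{scaffold}. A \emph{colouring} of $Y$ is a p-morphism $e$ from $Y$ onto a finite poset such that:
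\begin{enumerate}[\normalfont (C1)]
\item for each $t\in M$, every nonempty intersection of a fibre with $[a,t]$ has a least and a greatest element;
\item no maximal element of a fibre has a limit cone in $X$.
\end{enumerate}
The greatest elements in (C1) are the \emph{endpoints} of $e$.
\end{Definition}

There are finitely many endpoints, and they include the elements of $M$. The restriction of a colouring to $Y\cap\up m$, where $m\in Y$, is a colouring onto $\up e(m)$. A colouring followed by a surjective p-morphism is also a colouring.

\begin{Lemma}\label{lem:pattern}
If $e\colon Y\to Q$ is a colouring of a scaffold over $a$, then $Q$ is a p-morphic image of a pattern contained in $\up a$.
\end{Lemma}

\begin{proof}
We argue by induction on $|Q|$, the case $|Q|=1$ being trivial. By (C1) the fibre of $a$ has a maximal element $x$, and by (C2) $x$ has no limit cone. If $m_1,\dots,m_n$ are the immediate successors of $x$ in $Y$, then $Q\sm\{e(x)\}=\bigcup_i\up e(m_i)$. The inductive hypothesis gives patterns $F_i\sub\up m_i$ with p-morphisms onto $\up e(m_i)$. Extend these maps to the pattern $\{x\}\cup\bigcup_iF_i$ by sending $x$ to $e(x)$.
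\end{proof}

\begin{Lemma}\label{lem:copy}
Let $B$ be a limit cone at $x$, let $b\in B$, and let $\up m$ be another cone at $x$. Let $f$ be a colouring of a scaffold over $m$, with image $R$. Then there are $r\in B$ incomparable with $b$, a scaffold $Z$ over $r$ with $x\sq y$ for all $y\in Z$, and a colouring $d\colon Z\to R$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:pattern} and (II), $R$ is a p-morphic image of a pattern $F$ whose elements $y$ satisfy $x\sq y$ and are incomparable with $b$. Let $r$ be the least element of $F$. For each maximal element $u$ of $F$, choose a maximal element $t_u$ of $X$ with $u\sq t_u$, and let $Z=\bigcup_u[r,t_u]$. Define $c\colon Z\to F$ by $c(y)=\bigwedge(F\cap\up y)$ if $y\in\dn F$, and by $c(y)=u$ if $u<y\leq t_u$.

The map $c$ is monotone and fixes $F$, and $y\leq c(y)$ unless $c(y)$ is maximal in $F$. So $c$ is a p-morphism. The fibre of $u$ is an interval. Its least element is $r$ or an immediate successor of the predecessor of $u$ in $F$. Its greatest element is $t_u$ if $u$ is maximal in $F$, and $u$ otherwise. Hence $c$ is a colouring, and we compose it with the p-morphism $F\to R$.
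\end{proof}

\subsection*{Grafts}

Let $e$ be a colouring of a scaffold $Y$. A \emph{graft} enlarges $Y$ by a set $N$ contained in a cone $D$ at some $a\in Y$, where $D\cap Y=\emptyset$. It comes with a map $\rho\colon N\to Y$, and it extends $e$ by $e(y)=e(\rho(y))$. There are two kinds of graft.

\begin{enumerate}[\normalfont (G1)]
\item Let $t\notin Y$ be maximal in $X$, and let $a$ be the greatest element of $Y\cap\dn t$. Assume that the cone $D$ at $a$ containing $t$ is principal. Put $N=(a,t]$, and let $\rho$ be constant, with value a maximal element of $Y$ above $a$.
\item Let $x\in Y$ have a limit cone $B$ and another cone $\up m$ with $m\in Y$. Let $f$ be a colouring of $Y\cap\up m$ through which $e$ factors there, and let $r,Z,d$ be given by Lemma \ref{lem:copy} for some $b\in B$. Let $a$ be the greatest element of $Y\cap\dn r$. Assume that $r\notin Y$, that $e(a)=e(x)$, and that either the cone $D$ at $a$ containing $r$ is principal or $e(m)=e(x)$. Put $N=(a,r]\cup Z$, extend $d$ to $(a,r]$ with the constant value $d(r)$, and choose $\rho(y)\in Y\cap\up m$ with $f(\rho(y))=d(y)$.
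\end{enumerate}

In both cases the extension of $e$ is a colouring of the scaffold $Y\cup N$ with the same image. Indeed, on $N$ it is either constant with a maximal value, or of the form $\pi\circ d$ where $e=\pi\circ f$ on $Y\cap\up m$. So it is a p-morphism on $N$, and $e(N)\sub\up e(a)$. Therefore it is a p-morphism on $Y\cup N$. Condition (C1) holds because either $N$ has a least element or $e$ is constant on $[a,r]$. Condition (C2) holds because a maximal element of a fibre is maximal in an old fibre, or is $t$, or is maximal in a fibre of $d\colon Z\to R$.

\begin{Lemma}\label{lem:prepare}
Let $e$ be a colouring of a scaffold $Y$.
\begin{enumerate}[\normalfont (i)]
\item Any element of $X$ can be added to $Y$ by finitely many grafts.
\item Given $p\in Y$, after finitely many grafts there is a finite meet closed set $E\sub Y$ that contains $p$ and all endpoints, and such that every limit cone at an element of $E$ meets $Y$.
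\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $x\in Y$ has a limit cone $B$ disjoint from $Y$. By (C2), $x$ is not maximal in its fibre. The other cones at $x$ are principal, so $e(m)=e(x)$ for some $m\in Y$ with $x\prec m$. Apply (G2), with $f$ the restriction of $e$ and $a=x$. We say that this graft \emph{fills} $B$. Since $x\sq y$ for all $y\in N$, every limit cone at a point of $N$ meets $N$.

(i) It suffices to add a maximal element $t\notin Y$. If (G1) does not apply, then $t$ lies in a limit cone at a point of $Y$, and this cone is disjoint from $Y$. Fill it. The greatest element of the new scaffold below $t$ now belongs to $N$. So either $t$ has been added or (G1) applies.

(ii) Let $E_0$ be the closure under meets of the set consisting of $p$ and the endpoints. Fill each limit cone that is at a point of $E_0$ and misses $Y$. The union of $E_0$ with the added sets is closed under meets and contains all endpoints of the extended colouring. Let $E$ be the closure under meets of $E_0$ together with these endpoints.
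\end{proof}

\begin{Lemma}\label{lem:refine}
Let $e$, $Y$ and $E$ be as in the conclusion of Lemma \ref{lem:prepare}\textup{(ii)}, and let $a\in Y$. Finitely many grafts of kind \textup{(G2)}, each with $x\geq a$, produce a scaffold $Y'$ for which there is a colouring $f\colon Y'\cap\up a\to R$ such that:
\begin{enumerate}[\normalfont (i)]
\item $e$ factors through $f$ on $Y'\cap\up a$;
\item if $p\in E\cap\up a$ and $p\prec v\in Y$, then $Y\cap\up v=Y\cap f^{-1}(U)$ for some upset $U$ of $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We argue by induction on $|E\cap\up a|$. The grafts in question depend on and affect only the part of the scaffold in $\up a$. So the inductive hypothesis can be applied successively to pairwise incomparable points.

Let $x$ be the least element of $E\cap\up a$. Since $E$ contains all endpoints, $Y\cap\up a=[a,x]\cup(Y\cap\up x)$ and $e$ is constant on $[a,x]$. Let $m_1,\dots,m_n$ be the immediate successors of $x$ in $Y$, where possibly $n=0$. Apply the inductive hypothesis to each $m_i$, obtaining colourings $f_i$ with pairwise disjoint images $R_i$.

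Suppose first that $x$ has no limit cone. Let $R$ be the disjoint union of the $R_i$ with a new least element. Let $f$ extend the maps $f_i$ and send $[a,x]$ to the new element. This is a colouring satisfying (i) and (ii).

Suppose next that $x$ has a limit cone $B$. It meets $Y$, so $E\cap B$ has a least element $x'$, and $Y\cap B=(x,x']\cup(Y\cap\up x')$. The map $e$ is constant on $(x,x']$. This interval has no least element, so by (C1) $e$ is constant on $[a,x']$. Apply the inductive hypothesis to $x'$, obtaining a colouring $f_0$ whose image $R_0$ is disjoint from the other $R_i$. Let $q_0=f_0(x')$.

By (I) there is $p_0\in(x,x']$ with $x\sq p_0$. For $i=1,\dots,n$ in turn, apply Lemma \ref{lem:copy} to $f_i$ with $b=p_{i-1}$, obtaining $r_i$, $Z_i$ and $d_i$, and let $p_i=r_i\wedge p_{i-1}$. Then $x<p_i<p_{i-1}$. Moreover $p_i$ has no limit cone, because $x\sq r_i$ and $x\sq p_{i-1}$. All points of $B$ in the current scaffold are comparable with $p_{i-1}$, so $p_i$ is the greatest point of that scaffold below $r_i$. Thus (G2) applies. It adds a set $N_i$ in a principal cone at $p_i$, with a map $d_i$ from $N_i$ onto $R_i$.

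Let $R$ be the union of $R_0,\dots,R_n$ with new elements $q_1,\dots,q_n$. Its order is generated by the orders of the $R_i$ and by the relations $q_i<q_{i-1}$ and $q_i<f_i(m_i)$ for $1\leq i\leq n$. Let $f$ extend $f_0,\dots,f_n$ and $d_1,\dots,d_n$. For $y\in[a,x']$ put
\[
f(y)=q_i,\quad\text{where $i$ is the number of $j\in\{1,\dots,n\}$ with }y\leq p_j.
\]
For such a $y$ we have $f(\up y)=\{q_1,\dots,q_i\}\cup R_0\cup\dots\cup R_i=\up q_i$. Hence $f$ is a p-morphism. Conditions (C1) and (C2) are inherited from the maps $f_i$ and $d_i$, because $p_1,\dots,p_n$ have no limit cones.

The map $e$ factors through $f$: it is constant on $[a,x']$, and it factors through $f_i$ and $d_i$ by the same map on $R_i$. It remains to check (ii). If $p=x$, then $v=m_i$ for some $i$, and we take $U=R_i$. Otherwise we take the upset of one of $R_0,\dots,R_n$ given by the inductive hypothesis. These choices work because the sets $N_i$ miss $Y$ and, in the case of $R_0$, the upset omits $q_0$.
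\end{proof}

\begin{proof}[Proof of the Main Lemma]
List the elements of $X\times X$ as $(u_k,w_k)$ for $k\in\omega$. Start with a maximal chain $Y_0$ and a constant colouring $e_0$. Given a colouring $e_k$ of the current scaffold, add $u_k$ and $w_k$ by Lemma \ref{lem:prepare}(i). If $u_k\leq w_k$, let $e_{k+1}=e_k$. Otherwise choose $p,v$ with $u_k\wedge w_k\leq p\prec v\leq u_k$, so that $v\nleq w_k$. Apply Lemma \ref{lem:prepare}(ii) to $p$, and then Lemma \ref{lem:refine} with $a=\bot$. The resulting colouring $e_{k+1}$ satisfies $e_{k+1}(u_k)\nleq e_{k+1}(w_k)$. In either case $e_k$ factors through $e_{k+1}$. We use the factor maps to extend all earlier colourings along later grafts.

Let $N_1,N_2,\dots$ be the sets added by the successive grafts. Put $N_0=Y_0$ and $Y_n=N_0\cup\dots\cup N_n$. For $n\geq1$, let $D_n\supseteq N_n$ be the cone used by the $n$th graft, and let $a_n$ be the point at which it is a cone. Every point of $N_l$ lies below a maximal element of $X$ belonging to $N_l$. So we may impose the following rule: \emph{in a graft of kind \textup{(G1)}, the value of $\rho$ is taken in the set $N_l$ that contains $a_n$.}

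We have $X=\bigcup_nY_n$. Let $Y_{n_k}$ be the scaffold on which $e_k$ was first defined. Then $e_k$ is a map on $X$ that restricts to a colouring of $Y_n$ for every $n\geq n_k$. In particular, it is a p-morphism onto a finite poset $Q_k$. Furthermore, the maps $\rho$ combine into one map with $\rho(N_n)\sub Y_{n-1}$, and
\begin{equation}\label{eq:rho}
e_k(\rho(y))=e_k(y)\quad\text{for all }y\notin Y_{n_k}.
\end{equation}
Conditions (i) and (iii) hold by construction, and (ii) holds by Lemma \ref{lem:pattern}.

To prove (iv), consider a decreasing sequence of fibres $e_k^{-1}(g_k)$. It suffices to find one $Y_n$ that meets all of them. For then a single maximal chain of $Y_n$ meets all of them, by (C1) in a decreasing sequence of closed intervals, and the supremum of their least elements lies in every fibre. In particular, we may assume that there are infinitely many grafts.

\begin{Claim}\label{claim:path}
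There is no infinite sequence $0<l_0<l_1<\cdots$ such that $\rho(N_{l_{j+1}})$ meets $N_{l_j}$ for every $j$.
\end{Claim}

\begin{proof}[Proof of the Claim]
All elements of $D_n$ have the same turns in $\dn a_n$. These turns form a well-ordered set $\Theta_n$ by Lemma \ref{lem:I}. Let $\theta_n$ be its order type. We first show, for $k,l,n\geq1$:
\begin{equation}\label{eq:dich}
\text{if $N_l\sub D_k$ and $\rho(N_n)$ meets $N_l$, then $a_n\in D_k$ or $\theta_n<\theta_k$.}
\end{equation}
If the $n$th graft is of kind (G1), then $a_n\in N_l\sub D_k$ by our rule. Suppose that it is of kind (G2), with associated point $x\leq a_n$, and choose $w\in\rho(N_n)\cap N_l$. Then $x$ is a turn for $w$, and $w\in D_k$. If $x>a_k$, then $x\in D_k$, and so $a_n\in D_k$. Otherwise $x\leq a_k$, and so $x\in\Theta_k$. As $x\sq y$ for all $y\in N_n$, the set $\Theta_n$ consists of the turns for $x$. These form a proper initial segment of $\Theta_k$, whence $\theta_n<\theta_k$. This proves \eqref{eq:dich}.

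Suppose now that a sequence as in the Claim exists. Choose a term $k_0$ with $\theta_{k_0}$ least. Since $a_n\in D_k$ implies $N_n\sub D_k$, induction and \eqref{eq:dich} show that $a_l\in D_{k_0}$ for all later terms $l$. Repeat this with the terms after $k_0$, and so on. We obtain $k_0<k_1<\cdots$ with $a_{k_{j+1}}\in D_{k_j}$. The points $a_{k_j}$ form a chain, whose supremum belongs to every $D_{k_j}$. But this supremum lies in some $Y_n$, and $D_k\cap Y_n=\emptyset$ for $k>n$, a contradiction.
\end{proof}

For $y\in X$, let $\rho_n(y)$ be the first of $y,\rho(y),\rho(\rho(y)),\dots$ that lies in $Y_n$. By \eqref{eq:rho} we have $e_k\circ\rho_n=e_k$ for $n\geq n_k$. Choose $y_j\in e_j^{-1}(g_j)$ for each $j$. After passing to a diagonal subsequence, for every $n$ there is $i(n)\leq n$ such that $\rho_n(y_j)\in N_{i(n)}$ for all large $j$.

If $i(n)<n$, then $i(n)=i(n-1)$. If $i(n)=n>0$, then $\rho_{n-1}(y_j)=\rho(\rho_n(y_j))$ for large $j$, so $\rho(N_n)$ meets $N_{i(n-1)}$. By Claim \ref{claim:path}, the sequence $i(n)$ is therefore eventually constant, say with value $i$. Given $k$, choose first $n$ and then $j$ large enough. Then $\rho_n(y_j)\in N_i$ and $e_k(\rho_n(y_j))=e_k(y_j)=g_k$. Thus $Y_i$ meets all the fibres, as required.
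\end{proof}

\section{Compactness}

In this section and the next, $X$ is a tame representable tree satisfying (I) and (II). We define a topology on $X$ and prove that it is compact. Let
\[
K=\{y\in X:\bot\sq y\}\quad\text{and}\quad P=\{p\in K: p\text{ is not maximal and has no limit cone}\}.
\]
The set $K$ is a downset closed under suprema of nonempty chains. An element of $K$ has an immediate successor in $K$ iff it belongs to $P$, and then all its immediate successors are in $K$. The meet of two incomparable elements of $K$ belongs to $P$.

An \emph{outer cone} is a cone at some $x\in K$ that lies in the side of the limit cone at $x$. Outer cones are principal and countable. They partition $X\sm K$, since each $y\notin K$ lies in an outer cone at its least turn.

Well-order the maximal elements of $X$ that belong to $K$. For $x\in K$, let $x^*$ be the first of them above $x$, which exists by Lemma \ref{lem:I}. Then $y^*=x^*$ for all $y\in[x,x^*]$. Call $h$ a \emph{head} if $p\prec h$ and $h\nleq p^*$ for some $p\in P$. Thus all immediate successors of a point of $P$ but one are heads, and
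\begin{equation}\label{eq:nohead}
(x,x^*]\text{ contains no head, for every }x\in K.
\end{equation}
A subset of $X$ is \emph{simple} if it belongs to the Boolean algebra generated by the sets $\dn p$ with $p\in P$ and the sets $\up h$ with $h$ a head.

\begin{Lemma}\label{lem:simplelimit}
For every ultrafilter $\mathcal U$ on $X$ there is $y\in K$ such that a simple set belongs to $\mathcal U$ iff it contains $y$.
\end{Lemma}

\begin{proof}
It suffices to consider the generating sets. Suppose first that $\dn p\in\mathcal U$ for some $p\in P$. The chain $\dn p$ is complete, hence compact in its order topology. The trace of a generating set on $\dn p$ is empty, or $\dn z$ with $z\in P$, or $[h,p]$ with $h$ a head. All these are clopen in $\dn p$, so we may take for $y$ the limit of $\mathcal U$ in $\dn p$.

Otherwise, let $s\in K$ be the supremum of the chain consisting of $\bot$ and the heads $h$ with $\up h\in\mathcal U$, and let $y=s^*$. As $y$ is maximal, it lies in no $\dn p$ with $p\in P$. If $h$ is a head with $\up h\in\mathcal U$, then $h\leq y$. Conversely, if a head $h$ is below $y$, then $h\leq s$ by \eqref{eq:nohead}. Since $h$ has an immediate predecessor, $h\leq h'$ for some head $h'$ with $\up h'\in\mathcal U$. Hence $\up h\in\mathcal U$.
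\end{proof}

\begin{Lemma}\label{lem:retract}
If $V$ is a simple upset and $F\sub V\cap K$ is a pattern, there is a p-morphism $V\to F$ that fixes $F$ and has simple fibres.
\end{Lemma}

\begin{proof}
We argue by induction on $|F|$, the case $|F|=1$ being trivial. Otherwise, the least element $r$ of $F$ is in $P$. Let $\up v_1,\dots,\up v_n$ be the cones at $r$ that meet $F$, numbered so that $v_2,\dots,v_n$ are heads. Put $V_i=\up v_i$ for $i\geq2$ and $V_1=V\sm(\dn r\cup V_2\cup\dots\cup V_n)$. These are simple upsets that partition $V\sm\dn r$, and $\up v_i\sub V_i$. Map $V\cap\dn r$ to $r$, and map $V_i$ onto $F\cap\up v_i$ by the inductive hypothesis.
\end{proof}

Each outer cone $C$ inherits (I) and (II). Let $e_{C,k}\colon C\to Q_{C,k}$ be the maps given by the Main Lemma.

\begin{Lemma}\label{lem:teeth}
For each outer cone $C$, at $x$ say, and each $j\in\omega$, one can choose $p_{C,j}\in P\cap(x,x^*]$, a head $h_{C,j}\succ p_{C,j}$, and a surjective p-morphism $d_{C,j}\colon\up h_{C,j}\to Q_{C,j}$ with simple fibres, in such a way that:
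\begin{enumerate}[\normalfont (i)]
\item for fixed $x$, the points $p_{C,j}$ are distinct for distinct pairs $(C,j)$;
\item if $b$ is in the limit cone at $x$, then $p_{C,j}<b$ for all but finitely many $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $x$, and write its limit cone as $B=\bigcup_n\up b_n$. Notice that $x^*\in B$. Enumerate the pairs $(C,j)$ with $C$ an outer cone at $x$ as $(C_n,j_n)$ for $n\in\omega$, and put $p_{-1}=x^*$.

At step $n$, let $b=b_n\wedge p_{n-1}\in B$. By condition (ii) of the Main Lemma and by (II), $Q_{C_n,j_n}$ is a p-morphic image of a pattern $F\sub K\cap B$ whose least element $r$ is incomparable with $b$. Let $p_n=r\wedge b$. Then $p_n\in P$ and $x<p_n<b\leq x^*$. The immediate successor $h_n$ of $p_n$ below $r$ is a head, because $h_n\nleq x^*=p_n^*$. Apply Lemma \ref{lem:retract} to $\up h_n$ and $F$, and compose with the p-morphism $F\to Q_{C_n,j_n}$. Conditions (i) and (ii) hold because $p_n<b_n\wedge p_{n-1}$ for all $n$.
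\end{proof}

We call the sets $T_{C,j}=\up h_{C,j}$ the \emph{teeth} of $C$. They are pairwise disjoint and disjoint from $C$. For $k\in\omega$, consider the upset
\[
C^k=C\cup\bigcup_{j\geq k}T_{C,j}.
\]
Define a p-morphism $c_{C,k}\colon C^k\to Q_{C,k}$ as follows. On $C$ it is $e_{C,k}$. On $T_{C,j}$ it is $d_{C,j}$ followed by the factor map $Q_{C,j}\to Q_{C,k}$.

We give $X$ the topology generated by the simple sets, the fibres of all the maps $c_{C,k}$, and the complements of these fibres. For $u\in C$, let $O_k(u)$ be the fibre of $c_{C,k}$ containing $u$. These clopen sets decrease with $k$.

\begin{Lemma}\label{lem:base}
If $u$ lies in an outer cone $C$, the sets $O_k(u)$ form a neighbourhood base at $u$.
\end{Lemma}

\begin{proof}
Let $C$ be a cone at $x$. It suffices to show that each generating set contains or misses $O_k(u)$ for large $k$. This is clear for the fibres of the maps $c_{C,l}$. For the other generating sets we prove it with $C^k$ in place of $O_k(u)$. By \eqref{eq:nohead},
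\begin{equation}\label{eq:below}
\text{every head $h<h_{C,j}$ satisfies $h\leq x$.}
\end{equation}
A set $\dn p$ with $p\in P$ misses $C$ and meets at most one tooth of $C$. Let $h$ be a head. If $h\leq x$, then $C^0\sub\up h$. Otherwise $\up h$ misses $C$ and, by \eqref{eq:below}, meets at most one tooth of $C$. This settles the case of simple sets.

Now let $A$ be a fibre of $c_{C',l}$, where $C'\neq C$ is an outer cone at $x'$. If $x$ lies in a tooth $T'$ of $C'$, then $C^0\sub T'$ and $A\cap T'$ is simple, so we are done. Suppose that $x$ lies in no tooth of $C'$. Then $C$ misses $(C')^0$, and it remains to see that only finitely many teeth $T$ of $C$ meet $(C')^0$.

Two teeth that meet are nested, and by \eqref{eq:below} $T$ is not properly contained in a tooth of $C'$. If $T$ meets $C'$ or properly contains a tooth of $C'$, then $x'\in T$, in the second case by \eqref{eq:below} applied to $C'$. This happens for at most one $T$. Finally, suppose that $C$ and $C'$ share infinitely many teeth. By Lemma \ref{lem:teeth}(ii), the corresponding points $p_{C,j}$ have both $x$ and $x'$ as their infimum. So $x=x'$, contrary to Lemma \ref{lem:teeth}(i).
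\end{proof}

\begin{Theorem}\label{thm:compact}
The space $X$ is compact.
\end{Theorem}

\begin{proof}
We show that every ultrafilter $\mathcal U$ on $X$ converges. Suppose first that there is an outer cone $C$ with $C^k\in\mathcal U$ for all $k$. For each $k$, exactly one fibre $c_{C,k}^{-1}(g_k)$ belongs to $\mathcal U$. Any two of these fibres meet, so the factor maps send $g_{k+1}$ to $g_k$. By condition (iv) of the Main Lemma there is $u\in C$ with $e_{C,k}(u)=g_k$ for all $k$. Then $\mathcal U$ converges to $u$ by Lemma \ref{lem:base}.

Otherwise, let $y\in K$ be given by Lemma \ref{lem:simplelimit}, and let $A$ be a fibre of some $c_{C,l}$. Choose $k\geq l$ so large that $C^k\notin\mathcal U$ and $y\notin C^k$. The set $A\sm C^k=\bigcup_{l\leq j<k}(A\cap T_{C,j})$ is simple. Therefore
\[
A\in\mathcal U\iff A\sm C^k\in\mathcal U\iff y\in A\sm C^k\iff y\in A.
\]
Thus $\mathcal U$ contains every generating set that contains $y$, and so it converges to $y$.
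\end{proof}

\section{Priestley separation and downsets}

\begin{Proposition}\label{prop:sep}
The space $X$ satisfies the Priestley separation axiom.
\end{Proposition}

\begin{proof}
Let $x\nleq y$. We look for a clopen upset containing $x$ but not $y$, or for a clopen downset containing $y$ but not $x$.

Suppose that $x$ lies in an outer cone $C$. If $y\notin C$, take $C^k$ with $k$ so large that $y\notin C^k$. If $y\in C$, take the preimage under $c_{C,k}$ of $\up e_{C,k}(x)$, where $k$ is given by condition (iii) of the Main Lemma.

Now suppose that $x\in K$, and let $z=x\wedge y<x$. As $X$ has enough gaps, there is $p\in P$ with $z\leq p<x$. If $y=z$, take $\dn p$. Otherwise, $x$ and $y$ lie in distinct cones at $z$.

If $z\in P$, at least one of these two cones is $\up h$ for a head $h$. We take $\up h$ if $h\leq x$, and $\dn z\cup\up h$ if $h\leq y$. If $z\notin P$, then $x$ and $p$ lie in the limit cone at $z$, while $y$ lies in an outer cone $C$ at $z$. By Lemma \ref{lem:teeth}(ii) we can choose $k$ such that $x\notin C^k$ and $p_{C,j}<p$ for all $j\geq k$. Then $\dn p\cup C^k$ is a clopen downset containing $y$ but not $x$.
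\end{proof}

\begin{Proposition}\label{prop:down}
If $U\sub X$ is open, then so is $\dn U$.
\end{Proposition}

\begin{proof}
Let $y<u\in U$. We need a neighbourhood of $y$ contained in $\dn U$. If $u\in K$, there is $p\in P$ with $y\leq p<u$, and $\dn p$ will do.

Suppose that $u$ lies in an outer cone $C$ at $x$. By Lemma \ref{lem:base} we have $O_k(u)\sub U$ for some $k$. If $y\in C$, take the preimage under $c_{C,k}$ of $\dn e_{C,k}(u)$. It is contained in $\dn O_k(u)$ because $c_{C,k}$ is a p-morphism. Otherwise $y\leq x$. As $d_{C,k}$ is surjective, $O_k(u)$ meets $T_{C,k}$, and so $y\in\dn p_{C,k}\sub\dn U$.
\end{proof}

By Theorem \ref{thm:compact} and Propositions \ref{prop:sep} and \ref{prop:down}, $X$ is an Esakia space. Together with Propositions \ref{prop:necI} and \ref{prop:necII}, this proves Theorem \ref{thm:main}.

\section{Beyond tame forests}\label{sec:beyond}

We first show that both requirements in the definition of tameness are needed.

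\begin{Proposition}
There are representable trees $X$ and $X'$ of cardinality $\aleph_1$ that satisfy \textup{(I)} and \textup{(II)}, are not Esakia representable, and have the following properties:
\begin{enumerate}[\normalfont (i)]
\item in $X$, every side has at most one element;
\item in $X'$, every limit cone is countable.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Take a strictly decreasing chain $\{x_\alpha:\alpha\leq\omega_1\}$. Attach a new maximal point $t_\alpha\succ x_\alpha$ whenever $\alpha$ is $0$, a successor, or $\omega_1$. The only nonempty side is $\{t_{\omega_1}\}$, which belongs to the limit cone $B$ at the root. Conditions (I) and (II) are clear.

Suppose that $X$ is an Esakia space. For each $t_\alpha$ with $\alpha<\omega_1$, choose a clopen downset $V_\alpha$ containing $t_\alpha$ and omitting $t_{\omega_1}$. For each countable limit ordinal $\lambda$, the compact set $\up x_\lambda$ is covered by the sets $V_\alpha$ with $\alpha<\lambda$, and hence by finitely many of them. By Fodor's lemma, one finite family works for uncountably many $\lambda$. Its union is a closed set that contains $B$ and omits $t_{\omega_1}$, contrary to Lemma \ref{lem:dense}.

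(ii) Take a comb, as in Example \ref{ex:comb}, in which every finite tree occurs infinitely often as a tooth. Let $X'$ be obtained from the ordinal $\omega_1+\omega+1$ by attaching at each $\alpha<\omega_1$, as a new cone, a copy $B_\alpha$ of this comb without its root. The sets $B_\alpha$ are the only limit cones, and (I) and (II) are clear.

Suppose that $X'$ is an Esakia space. Each point $\omega_1+n$ is isolated in $\up\omega_1$, so there is a clopen set $A_n$ with $A_n\cap\up\omega_1=\{\omega_1+n\}$. The closed set $A_n\sm(\dn A_{n+1}\sm A_{n+1})$ misses $\up\omega_1=\bigcap_{\alpha<\omega_1}\up\alpha$, and hence misses some $\up\alpha_n$ with $\alpha_n<\omega_1$. By compactness, $A_0$ contains an interval $[\beta,\omega_1]$ with $\beta<\omega_1$. Choose a countable $\alpha$ above $\beta$ and all $\alpha_n$. Then every point of $A_n\cap\up\alpha$ lies strictly below a point of $A_{n+1}$. By Lemma \ref{lem:dense}, $A_0$ contains some $b\in B_\alpha$. So $\up b$ contains an infinite ascending chain, although $\up b$ is finite.
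\end{proof}

Next, let $L_n$ be the set of functions from $\{n,n+1,\dots\}$ to $\{0,1\}$, and order $L=\{\emptyset\}\cup\bigcup_{n\in\omega}L_n$ by inclusion. This is a tree. The cones at its root are the classes of eventual agreement. There are $2^{\aleph_0}$ of them. They are countable limit cones, and they are pairwise isomorphic by addition modulo $2$. For a cardinal $\kappa$, let $X_\kappa$ be the tree whose root has $\kappa$ cones, each isomorphic to these.

\begin{Theorem}\label{thm:CH}
For $2\leq\kappa\leq2^{\aleph_0}$, the tree $X_\kappa$ is Esakia representable iff $\kappa=2^{\aleph_0}$. In particular, $X_{\aleph_1}$ is Esakia representable iff the continuum hypothesis holds.
\end{Theorem}

\begin{proof}
If $X_\kappa$ is an Esakia space, it has two disjoint dense subsets by Lemma \ref{lem:dense}, and hence no isolated points. A nonempty compact Hausdorff space without isolated points has at least $2^{\aleph_0}$ elements. As $|X_\kappa|=\kappa+\aleph_0$, we obtain $\kappa=2^{\aleph_0}$.

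Conversely, $X_{2^{\aleph_0}}$ is isomorphic to $L$. Give each $L_n$ the product topology, and view $L$ as the one-point compactification of their sum, with $\emptyset$ as the point at infinity. The clopen upsets $\{s\in L:(i,\varepsilon)\in s\}$, for $i\in\omega$ and $\varepsilon\in\{0,1\}$, witness Priestley separation. The downset of a nonempty cylinder of $L_m$ meets each $L_n$ in an open set and contains all but finitely many $L_n$, so it is open. The neighbourhoods $\{\emptyset\}\cup\bigcup_{n\geq m}L_n$ of $\emptyset$ are downsets. Hence $L$ is an Esakia space.
\end{proof}

The tree $L$ violates (I), so this condition is not necessary in general. Moreover, adding $\aleph_2$ Cohen reals to a model of the continuum hypothesis leaves $X_{\aleph_1}$ and its maximal chains unchanged, but destroys its Esakia representability. Thus no condition invariant under ccc forcing can characterize the Esakia representable trees of cardinality $\aleph_1$.

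Finally, the general problem contains that of determining the cardinalities of separable Stone spaces.

\begin{Proposition}
Let $\kappa$ be an infinite cardinal. Let $Y_\kappa$ be the comb with one-point teeth $t_n\succ x_n$, together with $\kappa$ further maximal points directly above its root. Then $Y_\kappa$ is Esakia representable iff there is a separable Stone space of cardinality $\kappa$.
\end{Proposition}

\begin{proof}
If $Y_\kappa$ is an Esakia space, it is itself such a space by Lemma \ref{lem:dense}. Conversely, let $Z$ be such a space, and let $(z_n)_{n\in\omega}$ list a dense subset with each element repeated infinitely often. Identify the set $M$ of maximal points of $Y_\kappa$ with the closed subspace
\[
\{(z_n,n):n\in\omega\}\cup(Z\times\{\omega\})
\]
of $Z\times(\omega+1)$, so that $t_n=(z_n,n)$. Topologize $Y_\kappa$ as the sum of $M$ and the convergent sequence $x_n\to\bot$. This space is compact. The clopen subsets of $M$ and the sets $\up x_n$ witness Priestley separation. Every nonempty open set $U$ contains some $t_n$ or $x_n$, so $\dn U$ is the union of $U\cap M$ with a set $\dn x_m$, and it is open.
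\end{proof}

\end{document}
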